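\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\bu}{\mathbf{bu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dtop}{\Delta^{\bullet}_{top}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
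\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Semi-topological $K$-homology of singular varieties]{Semi-topological $K$-homology of singular $G$-varieties and bivariant Bott inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify equivariant semi-topological and connective topological $K$-homology for all quasi-projective complex varieties with an action of a finite group. The two bivariant theories are then shown to agree after inverting the Bott element, provided the first variable is smooth and either variable is projective. A semi-abelian surface shows that projectivity cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Thomason \cite{Th1}, the algebraic $K$-theory with finite coefficients of a smooth complex variety becomes topological $K$-theory once the Bott element $\beta$ is inverted. The semi-topological $K$-theory of Friedlander and Walker \cite{FW1,FW2} lies between these two theories and admits an integral form of this statement.

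Walker \cite{W1} explained the phenomenon by means of a bivariant theory, built from the coherent sheaves on $X\times Y$ which are finite and flat over $X$. Heller and Hornbostel \cite{HH} extended his work to actions of a finite group $G$. For their $G$-spectra $\KK^{sst}_G(X,Y)$ they prove that
$$
Y^{an}_+\wedge\bu_G\simeq\KK^{sst}_G(\pt,Y)
$$
if $Y$ is \emph{smooth}, where $\bu_G$ is the connective cover of $KU_G$. They deduce that
$$
K^{G,sst}_*(X,\pt)[\beta^{-1}]\cong KU_G^{-*}(X^{an})
$$
if $X$ is smooth and projective.

\medskip

In this article we remove the hypothesis from the first theorem, and we study the bivariant statement of which the second is a special case. The first result is Theorem \ref{thm:hom} below.

\begin{theorem}\label{A}
For every quasi-projective complex $G$-scheme $Y$ there is a natural equivalence of $G$-spectra
$$
Y^{an}_+\wedge\bu_G\xrightarrow{\simeq}\KK^{sst}_G(\pt,Y).
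$$
\end{theorem}

The underlying equivalence of spaces also holds for real varieties, equivariantly for complex conjugation (Theorem \ref{thm:spaces}). A Real statement of this kind is anticipated in the introduction of \cite{HH}.

The proof in \cite{HH} contracts $Y$ locally inside its tangent spaces, and so depends on smoothness. We use instead the gradient flow of Kempf--Ness theory \cite{KN,Ne}. That method is familiar from the study of commuting matrices, see e.g.\ \cite{FL}. The closest results we know for singular $Y$ are both nonequivariant. Walker \cite{W2} proves \'etale descent for algebraic $K$-homology with finite coefficients on normal Cohen--Macaulay varieties. Asvin G, Huang, Jiang and Wei \cite{GHJW} use Neeman's retraction to compute the rational cohomology of the moduli of framed finite length sheaves.

Theorem \ref{A} provides, for arbitrary $X$ and $Y$, a comparison map
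$$
c:K^{G,sst}_n(X,Y)\longrightarrow \bu^G_n(X,Y):=[S^n\wedge X^{an}_+,\,Y^{an}_+\wedge\bu_G]_G.
$$
Define $KU^G_n(X,Y)$ in the same way, with $KU_G$ in place of $\bu_G$. The second result is Theorem \ref{thm:bott}.

\begin{theorem}\label{B}
Let $X$ and $Y$ be quasi-projective complex $G$-schemes. The map
$$
K^{G,sst}_*(X,Y)[\beta^{-1}]\longrightarrow KU^G_*(X,Y)
$$
is split surjective. It is an isomorphism in each of the following cases:
\begin{enumerate}
\item $X$ is smooth and projective, and $Y$ is arbitrary;
\item $Y$ is smooth and projective, and $X$ is arbitrary;
\item $X$ is smooth and $Y$ is projective.
\end{enumerate}
In case (1), the kernel and cokernel of $c$ are annihilated by $\beta^{\dim X}$.
\end{theorem}

The exponent is optimal (Remark \ref{rem:sharp}). The isomorphism for $Y=\pt$ is not new. For trivial $G$ see \cite{FW2,Bl}. For smooth $X$ it is due to Halpern-Leistner and Pomerleano \cite{HP}, who allow algebraic groups, and singular $X$ are accessible by equivariant cdh descent \cite{Ho,Kh}. Those arguments rest on descent in $X$, which is not available for the bivariant theory. We prove (1) and (2) by carrying out Walker's argument with the diagonal on the identity correspondence of a smooth projective variety. Case (3) is reduced to (1) by compactifying maps to Quot schemes.

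One would like Theorem \ref{B} to hold with no hypotheses at all. Our third result, Theorem \ref{thm:counter}, shows that this fails even for smooth varieties and the trivial group.

\begin{theorem}\label{C}
There is a smooth quasi-projective surface $X$ for which the group $K^{sst}_*(X,X)[\beta^{-1}]$ has infinite rank in degree zero. In particular it is not isomorphic to $KU_*(X,X)$.
\end{theorem}

So for smooth $X$, Bott inversion holds whenever one of the two varieties is projective, and it can fail otherwise. We do not know whether projectivity of one variable suffices when $X$ is singular, apart from case (2).

\medskip

The article is arranged as follows. Section \ref{sec:pre} recalls topological realization and the results of \cite{HH} that we use. Section \ref{sec:comp} contains the proof of Theorem \ref{A}. In Section \ref{sec:pair} we organize the pairings into a category of modules and define $c$. Theorems \ref{B} and \ref{C} are proved in Sections \ref{sec:bott} and \ref{sec:counter}.

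\textbf{Notation:} Throughout, $G$ is a finite group. A \emph{variety} is a quasi-projective scheme over $\C$, possibly reducible or nonreduced, and $\pt=\mathrm{Spec}\,\C$. The letter $U$ denotes a variety with trivial action. Limits and colimits of spaces and spectra are homotopy limits and colimits. We use equivariant resolution of singularities freely, as well as the fact that $X^{an}$ has the $G$-homotopy type of a finite $G$-$CW$ complex.

\section{Preliminaries}\label{sec:pre}

\subsection{Topological realization}
For a presheaf of spectra $F$ on varieties, let $|F|=F(\dtop)$ be its realization in the sense of Friedlander--Walker. We use the following properties.
\begin{enumerate}
\item[(R1)] Realization preserves colimits, is symmetric monoidal, and sends the presheaf $\Sigma^\infty_+U$ to $\Sigma^\infty_+U^{an}$ (see the proof of \cite[Theorem 2.3]{AH}).
\item[(R2)] $|F|$ is a functor of the restriction of $F$ to smooth varieties \cite[Theorem 3.18]{Bl}.
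\item[(R3)] Realization inverts $F\to F(-\times\Delta^\bullet_\C)$, and it inverts maps which are isomorphisms on Zariski sheaves of homotopy groups (\cite[Section 3]{AH}, \cite{DI}).
\end{enumerate}
The realization of $U\mapsto K(U)$ is the ring spectrum $ku$ \cite[Theorem 4.6]{Bl}, and $\beta\in\pi_2ku$ is the Bott element.

\subsection{Bivariant $K$-theories}
Let $\PP_G(X,Y)$ be the exact category of coherent $G$-modules on $X\times Y$ which are flat over $X$ and have support finite over $X$. Using connective $K$-theory, put
$$
\sK(X,Y)=|\,U\mapsto K\PP_G(X\times U,Y)\,|.
$$

Let $V$ be a finite dimensional unitary representation of $G$. The $G$-variety $\GG_Y(V)$ has as $S$-points the quotients $V\otimes\OO_{S\times Y}\to M$ such that $M$ is finite and flat over $S$ and $V\otimes\OO_S\to p_*M$ is surjective, where $p$ is the projection to $S$. It is open in the Quot scheme of quotients of length at most $\dim V$.

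For a $G$-space $B$, a point of $\FF_B(V)$ is a finite set of distinct points $b_j\in B$ labelled by pairwise orthogonal nonzero subspaces $E_j\subseteq V$. This set is topologized as a quotient of $\coprod_r B^r\times St_r(V)$, where $St_r(V)$ is the space of orthonormal $r$-frames.

Write $V_n=\C[G]^n$ and $\underline m=\{1,\dots,m\}$. We quote three results.

\begin{theorem}[Heller--Hornbostel]\label{thm:HH}
\begin{enumerate}
\item For all $G$-varieties $X$ and $Y$, the equivariant $\Gamma$-space
$$
\underline m_+\mapsto\colim_n\Hom\big(X\times\dtop,\GG_{\underline m\times Y}(V_n)\big)
$$
is special, and its $G$-spectrum is $\KK^{sst}_G(X,Y)$. For $H\subseteq G$, the spectrum $\KK^{sst}_G(X,Y)^H$ is that of the $\Gamma$-space of $H$-fixed points. Sending a quotient to its target sheaf identifies it naturally with $\sK(G/H\times X,Y)$.
\item For a $G$-$CW$ complex $B$, the equivariant $\Gamma$-space
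$$
\underline m_+\mapsto\colim_n\mathrm{Sing}\,\FF_{\underline m\times B}(V_n)
$$
is special, and its $G$-spectrum is naturally equivalent to $B_+\wedge\bu_G$. Moreover $\bu_G[\beta^{-1}]\simeq KU_G$.
\item If $S$ is smooth and $Y$ is smooth and projective, then $K_0\PP_G(S,Y)$ maps isomorphically to $K_0$ of the abelian category of coherent $G$-modules on $S\times Y$ with support finite over $S$.
\end{enumerate}
\end{theorem}

Part (1) combines 2.5, 3.10, 3.16, 3.20 and 3.21 of \cite{HH}, and relies on {\O}stv{\ae}r's equivariant Grayson--Walker theorem. Part (2) is 3.28, 3.34 and 3.35 there, and part (3) is Lemma 5.7. In particular $K^{G,sst}_*(X,Y)=\pi_*\sK(X,Y)$.

\subsection{Group completion}
\begin{lemma}\label{lem:gen}
Let $B$ be the spectrum of a special $\Gamma$-space with underlying space $\mathcal A$. Then $\Sigma^\infty_+\mathcal A\to B$ is surjective on homotopy groups.
\end{lemma}
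\begin{proof}
Let $\iota:\mathcal A\to\Omega^\infty B$ be the group completion. Since $B$ is connective, $\Sigma^\infty_+\Omega^\infty B\to B$ is surjective on homotopy groups. By the group completion theorem \cite{MS}, the ring $\pi_*\Sigma^\infty_+\Omega^\infty B$ is the localization of $\pi_*\Sigma^\infty_+\mathcal A$ at $\pi_0\mathcal A$. Thus every element of $\pi_*B$ is the image of some $y\in\pi_*\Sigma^\infty_+\mathcal A$ under the map adjoint to $\iota-\iota(a)$, for some $a\in\mathcal A$. It is therefore the image of $y-k_*y$ under the map adjoint to $\iota$, where $k:\mathcal A\to\mathcal A$ is constant with value $a$.
\end{proof}

\section{Walker's comparison theorem for singular varieties}\label{sec:comp}

A configuration $(y_j,E_j)$ in $Y^{an}$ determines a quotient $V\otimes\OO_Y\to\bigoplus_jE_j\otimes\OO_{y_j}$ by orthogonal projection. This defines an equivariant injection
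\begin{equation}\label{eqn:incl}
\FF_{Y^{an}}(V)\longrightarrow\GG_Y(V)^{an}.
\end{equation}
The maps $(Y^{an})^r\times St_r(V)\to\GG_Y(V)^{an}$ are continuous. They are also proper, because their composites with the support map to $\Sym^rY^{an}$ are proper. Hence (\ref{eqn:incl}) is a closed embedding. For smooth $Y$ the next statement is \cite[Theorem 4.11]{HH}.

\begin{theorem}\label{thm:spaces}
For every $G$-variety $Y$, the map (\ref{eqn:incl}) is a $G$-weak equivalence. If $Y$, $V$ and the actions are defined over $\R$, it is a $G\times\mathrm{Gal}(\C/\R)$-weak equivalence.
\end{theorem}

We first deduce the main result of this section.

\begin{theorem}\label{thm:hom}
For every $G$-variety $Y$, the maps (\ref{eqn:incl}) induce an equivalence of $G$-spectra $Y^{an}_+\wedge\bu_G\to\KK^{sst}_G(\pt,Y)$.
\end{theorem}
\begin{proof}
We have $\Hom(\dtop,Z)=\mathrm{Sing}\,Z^{an}$ for every variety $Z$. So (\ref{eqn:incl}) gives a map from the $\Gamma$-space of Theorem \ref{thm:HH}(2) to that of Theorem \ref{thm:HH}(1). Both are special, and by Theorem \ref{thm:spaces} the map is a $G$-weak equivalence on $\underline 1_+$.
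\end{proof}

\begin{remark}\label{rem:families}
This equivalence is natural in families. Indeed, an equivariant morphism $U\times Y\to Y'$ induces by pushforward a map $U^{an}\times\GG_Y(V)^{an}\to\GG_{Y'}(V)^{an}$, whose restriction to configurations moves the points and keeps the labels. The equivalence is also $ku$-linear, since (\ref{eqn:incl}) commutes with tensoring by Hermitian vector spaces.
\end{remark}

The rest of the section proves Theorem \ref{thm:spaces}. The following lemma is a case of the retraction of \cite{Ne}. We give the short proof, following the use of \L ojasiewicz's inequality in \cite{Le}, because we need its invariance properties.

For $A=(A_1,\dots,A_m)\in\End(V)^m$, with the Hilbert--Schmidt norm, put
$$
\mu(A)=\sum_i[A_i,A_i^*],\qquad f(A)=\|\mu(A)\|^2.
$$

\begin{lemma}\label{lem:flow}
The negative gradient flow $A\mapsto A(t)$ of $f$ extends to a continuous map $\End(V)^m\times[0,\infty]\to\End(V)^m$, which is a strong deformation retraction onto $f^{-1}(0)$. It has the following properties.
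\begin{enumerate}
\item It commutes with every $\R$-linear isometry preserving $f$.
\item If $E\subseteq V$ is a subspace and $A\in\End(E)^m$, extended by zero on $E^\perp$, then $A(t)$ lies in the closure of the $GL(E)$-conjugacy class of $A$ for all $t\in[0,\infty]$.
\item A commuting tuple lies in $f^{-1}(0)$ if and only if it is diagonal in some orthonormal basis.
\end{enumerate}
\end{lemma}
\begin{proof}
One computes $\nabla f(A)=4([\mu(A),A_i])_i$. As $f$ is homogeneous of degree four, $\langle\nabla f(A),A\rangle=4f(A)$. So the critical points of $f$ are its zeros, and
$$
\tfrac{d}{dt}\|A(t)\|^2=-8f(A(t)).
$$
The flow therefore preserves balls about the origin and exists for all $t\geq0$. Since $f$ decreases along it, $f(A(t))\leq\|A\|^2/8t$.

Fix a closed ball. By \L ojasiewicz's gradient inequality and compactness, there are $\kappa>0$ and $0<\alpha<1$ with $\|\nabla f\|\geq\kappa f^\alpha$ on this ball. Along a nonconstant trajectory we get
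$$
-\tfrac{d}{dt}f^{1-\alpha}=(1-\alpha)f^{-\alpha}\|\nabla f\|^2\geq\kappa(1-\alpha)\|\dot A\|.
$$
Hence $\|A(s)-A(t)\|\leq f(A(t))^{1-\alpha}/(\kappa(1-\alpha))$ for $s\geq t$. So $A(t)$ converges as $t\to\infty$, uniformly on the ball, to a zero of $f$. This proves the first assertion, and (1) is clear.

For (2), the field $\nabla f$ is tangent to $\End(E)^m$, so the trajectory remains in this subspace. Solve $\dot g=-4\mu(A(t))g$ in $GL(E)$ with $g(0)=1$. Then $gAg^{-1}$ and $A(t)$ satisfy the same linear differential equation and agree at $t=0$, so they are equal for finite $t$.

For (3), suppose that the $A_i$ commute and $\mu(A)=0$. Choose a unit vector $v$ with $A_iv=\lambda_iv$ for all $i$. Then
$$
0=\langle\mu(A)v,v\rangle=\sum_i\big(\|A_i^*v\|^2-|\lambda_i|^2\big)=\sum_i\|A_i^*v-\bar\lambda_iv\|^2.
$$
Thus every $A_i$ preserves $v^\perp$, and we conclude by induction. The converse is obvious.
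\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Suppose first that $Y$ is affine. Embed it equivariantly as a closed subscheme of a unitary representation $W$, and choose orthonormal coordinates $W=\C^m$. Then $\GG_Y(V)$ parametrizes quotient spaces of $V$ with an $\OO(Y)$-module structure. It is a closed subscheme of the bundle of $m$-tuples of endomorphisms of the tautological quotient over the Grassmannians of $V$.

Identify each quotient with the orthogonal complement of its kernel. Then $\GG_Y(V)^{an}$ becomes the space of pairs $(E,A)$, where $E\subseteq V$ is a subspace and $A\in\End(E)^m\subseteq\End(V)^m$ is a commuting tuple satisfying the equations of $Y$ on $E$. These conditions on $A$ are closed and invariant under $GL(E)$. By Lemma \ref{lem:flow}(2), the formula $(E,A)\mapsto(E,A(t))$ defines a deformation of $\GG_Y(V)^{an}$. By (3), it is a strong deformation retraction onto $\FF_{Y^{an}}(V)$. It is equivariant by (1), because $G$ acts on $\End(V)^m=\End(V)\otimes W$ by isometries preserving $f$.

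Now let $Y$ be arbitrary. For $O\subseteq Y$ open, $\GG_O(V)$ is the open subscheme of $\GG_Y(V)$ of quotients supported in $O$, and its preimage under (\ref{eqn:incl}) is $\FF_{O^{an}}(V)$. Since $Y$ is quasi-projective, every finite subset lies in a $G$-stable affine open $O$. The intersection of two such opens is again one. The corresponding spaces $\GG_O(V)^{an}$ thus form an open cover which is closed under finite intersections. For each subgroup $H$, the map of $H$-fixed points is a weak equivalence over every member of this cover. Hence it is a weak equivalence \cite[Corollary 4K.2]{Ha}.

In the real case, choose the opens $O$, the representation $W$ and the embedding over $\R$. Complex conjugation is an $\R$-linear isometry preserving $f$, so the same proof applies.
\end{proof}

\section{Pairings and the comparison map}\label{sec:pair}

Composition and external product of correspondences are biexact functors, natural in the parameter $U$. Both $K$-theory (see \cite{BGT}) and realization are lax symmetric monoidal. So the $\sK(X,Y)$ are the mapping spectra of a symmetric monoidal spectral $\infty$-category whose objects are the $G$-varieties. Compare \cite{GP} for the algebraic, nonequivariant construction.

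Let $\Mod$ be the stable $\infty$-category of spectral presheaves on this category, with the convolution product, and let $h_Y=\sK(-,Y)$. Colimits in $\Mod$ are objectwise, and
$$
\map(h_X,N)=N(X),\qquad h_X\otimes h_Y=h_{X\times Y},\qquad\one=h_\pt.
$$
The ring map $ku\to\sK(\pt,\pt)$ makes $\Mod$ linear over $ku$.

Let $\VV$ be the simplicial category of $G$-varieties with mapping spaces
$$
\VV(X,Y)=\Hom_G(X\times\dtop,Y).
$$
Taking graphs gives a symmetric monoidal functor $h:\VV\to\Mod$. We have $\VV(G/H,Y)=\mathrm{Sing}\,(Y^{an})^H$. So the orbit category is a full subcategory of $\VV$, and the restriction of $\VV(-,Y)$ to it is the presheaf corresponding to the $G$-space $Y^{an}$ under Elmendorf's theorem.

\begin{definition}
The left Kan extension of $h$ from the orbit category to $\VV$, and its counit, are denoted by
$$
\epsilon_Y:\ L_Y=\colim_{G/H\to Y^{an}}h_{G/H}\longrightarrow h_Y.
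$$
For $N\in\Mod$, the \emph{comparison map} is $c=\epsilon_X^*:N(X)\to\map(L_X,N)$.
\end{definition}

Since $Y^{an}$ is equivalent to a finite $G$-$CW$ complex, $L_Y$ is built from finitely many objects $h_{G/H}$. For $N=h_Y$, the map $c$ evaluates a correspondence at the points of $X^{an}$, as does the comparison map of \cite{HH}.

\begin{proposition}\label{prop:assembly}
Let $X$ and $Y$ be $G$-varieties. The map $\epsilon_Y$ is an equivalence on every orbit $G/H$, and there are equivalences
$$
\map(L_X,L_Y)\xrightarrow{\simeq}\map(L_X,h_Y)\simeq F(X^{an}_+,\,Y^{an}_+\wedge\bu_G)^G.
$$
\end{proposition}
\begin{proof}
By Theorem \ref{thm:hom} and Remark \ref{rem:families}, we have $\sK(G/H,Y)\simeq(Y^{an}_+\wedge\bu_G)^H$ as functors of $Y\in\VV$. The functor $B\mapsto(B_+\wedge\bu_G)^H$ on $G$-spaces preserves colimits. Therefore $\sK(G/H,-)$ is left Kan extended from the orbit category, which is the first claim.

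As $L_X$ is a colimit of objects $h_{G/H}$, the first displayed equivalence follows. Finally, the last two terms are both the limit over $G/H\to X^{an}$ of the spectra $(Y^{an}_+\wedge\bu_G)^H$.
\end{proof}

Thus $\pi_*\map(L_X,h_Y)=\bu^G_*(X,Y)$. Inverting $\beta$ gives $KU^G_*(X,Y)$, again by the finiteness of $X^{an}$.

\section{Comparing semi-topological and topological bivariant $K$-theory}\label{sec:bott}

The goal of this section is the following result.

\begin{theorem}\label{thm:bott}
For all $G$-varieties $X$ and $Y$, the map
$$
c[\beta^{-1}]:K^{G,sst}_*(X,Y)[\beta^{-1}]\to KU^G_*(X,Y)
$$
is split surjective. It is an isomorphism if (1) $X$ is smooth and projective, or (2) $Y$ is smooth and projective, or (3) $X$ is smooth and $Y$ is projective. In case (1), the kernel and cokernel of $c$ are annihilated by $\beta^{\dim X}$.
\end{theorem}

There are three ingredients. Put $C_Y=\mathrm{cofib}(\epsilon_Y)[\beta^{-1}]\in\Mod$.

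\begin{proposition}\label{prop:diag}
Let $X$ be smooth and projective of dimension $d$. There is a map $\sigma:\Sigma^{2d}h_X\to L_X$ with $\epsilon_X\sigma=\beta^d$ and $\sigma\epsilon_X=\beta^d$.
\end{proposition}

\begin{proposition}\label{prop:orbit}
For every $G$-variety $X$, the map $c:h_{G/H}(X)\to\map(L_X,h_{G/H})$ is an equivalence after inverting $\beta$.
\end{proposition}

\begin{proposition}\label{prop:quot}
If $X$ is smooth and $Y$ is projective, then $h_Y(X)\to C_Y(X)$ is zero on homotopy groups.
\end{proposition}

We assume these for the moment.

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Consider the commutative square
$$
\xymatrix{
L_Y(X)\ar[r]^{\epsilon_Y}\ar[d]_c& h_Y(X)\ar[d]^c\\
\map(L_X,L_Y)\ar[r]^{\simeq}&\map(L_X,h_Y).
}
$$
The left map is an equivalence after inverting $\beta$, by Proposition \ref{prop:orbit} and induction on the cells of $L_Y$. So after inverting $\beta$ the right map is split surjective and the top map is split injective. Consequently $h_Y(X)[\beta^{-1}]\to C_Y(X)$ is surjective on homotopy groups, and $c[\beta^{-1}]$ is an isomorphism if and only if $C_Y(X)=0$.

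In case (1), Proposition \ref{prop:diag} shows that $\sigma^*c$ and $c\sigma^*$ are both multiplication by $\beta^{\dim X}$. In case (2), the same proposition gives $C_Y=0$. In case (3), the surjection onto $\pi_*C_Y(X)$ is zero by Proposition \ref{prop:quot}.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $G$ trivial, $Y=\pt$, and $X$ connected, smooth and projective of dimension $d\geq1$. Let $z$ generate $ku^{2d}(X^{an})\cong\Z$. The class $\beta^{d-1}z$ is nonzero, as one sees from its Chern character. It lies in homotopy degree $-2$, where the connective spectrum $\sK(X,\pt)$ vanishes. So $\beta^{d-1}$ does not annihilate the cokernel of $c$.
\end{remark}

\subsection{The diagonal}
The next proof adapts \cite[Theorem 7.10]{W1} and \cite[Theorem 6.4]{HH}. For $v\in\pi_*\sK(S,\pt)$ and $a\in\pi_*\sK(S,Y)$, write $v\cdot a=(v\otimes a)\circ\Delta_S$. When $v$ is the class of a vector bundle on $S$, this operation is tensoring with that bundle.

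\begin{proof}[Proof of Proposition \ref{prop:diag}]
We may assume that $X$ has pure dimension $d$. Let $\delta:h_X\otimes h_X\to\one$ be the class of $\OO_\Delta$ in $K_0^G(X\times X)$.

\emph{Step 1. There are a map $[X]:\Sigma^{2d}\one\to h_X$ and a unit $u\in K^G_0(X)$ such that $\delta\circ(1\otimes[X])=\beta^du$.}

Put $x=1-[\OO(-1)]\in K_0(\P^d)$ and write $[\OO_{\Delta_{\P^d}}]=\sum_{i=0}^da_i\otimes x^i$. The restriction of this class to $\pt\times\P^d$ is $x^d$. So $a_d$ has rank one, and is a unit in $K_0(\P^d)=\Z[x]/(x^{d+1})$.

Work for a moment with the trivial group. The image of $x$ in $ku^0((\P^d)^{an})$ is $\beta y$, where $y$ is a complex orientation. Choose $b\in ku_{2d}((\P^d)^{an})=\pi_{2d}L_{\P^d}(\pt)$ with $\langle y^d,b\rangle=1$ and $\langle y^i,b\rangle=0$ for $i<d$. Then $\nu=\epsilon_{\P^d}\circ b$ satisfies
$$
x^d\circ\nu=\beta^d,\qquad x^i\circ\nu=0\quad(i<d).
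$$
We regard $\nu$ as an equivariant class, with trivial action on $\P^d$.

Choose a finite morphism $X/G\to\P^d$. The composite $\pi:X\to\P^d$ is invariant and finite, and it is flat because $X$ is smooth of pure dimension $d$. Its transposed graph is an object $\pi^t\in\PP_G(\P^d,X)$. Put $[X]=\pi^t\circ\nu$. In $K^G_0(X\times\P^d)$ we have
$$
\delta\circ(1\otimes\pi^t)=(1\times\pi)_*[\OO_\Delta]=(\pi\times1)^*[\OO_{\Delta_{\P^d}}]=\sum_i\pi^*a_i\otimes x^i,
$$
since both middle terms are the class of the graph of $\pi$. Composing with $1\otimes\nu$ gives the claim, with $u=\pi^*a_d$.

\emph{Step 2. The projections $p_1,p_2:X\times X\to X$ satisfy $\delta\cdot p_1=\delta\cdot p_2$.}

Let $E_\bullet\to\OO_\Delta$ be a finite resolution by $G$-vector bundles. Then $\delta\cdot p_j$ is the Euler characteristic, in $K_0\PP_G(X\times X,X)$, of the complex $E_\bullet$ placed on the graph of $p_j$. For both values of $j$, this complex resolves the structure sheaf of the small diagonal in $X^3$. The two classes are therefore equal by Theorem \ref{thm:HH}(3).

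\emph{Step 3.} Compose the identity of Step 2 with $1\otimes[X]$. By Step 1 the left side becomes $\beta^d(u\cdot\id_X)$. Since $\delta\cdot p_2=(\delta\otimes1)\circ(1\otimes\Delta_X)$, we obtain
\begin{equation}\label{eqn:zigzag}
\beta^d(u\cdot\id_X)=(\delta\otimes1)\circ\big(1\otimes(\Delta_X\circ[X])\big).
\end{equation}
By Proposition \ref{prop:assembly}, the class $[X]$ lifts along $\epsilon_X$. The maps
$$
h_{G/H}\xrightarrow{\Delta}h_{G/H}\otimes h_{G/H}\to h_X\otimes L_X
$$
are natural in $G/H\to X^{an}$. They assemble to a map $L_X\to h_X\otimes L_X$ which lifts $\Delta_X\circ\epsilon_X$ along $1\otimes\epsilon_X$. Hence $\Delta_X\circ[X]=(1\otimes\epsilon_X)\circ\theta$ for some $\theta:\Sigma^{2d}\one\to h_X\otimes L_X$.

The right side of (\ref{eqn:zigzag}) is thus $\epsilon_X\circ(\delta\otimes1)\circ(1\otimes\theta)$. It follows that
$$
\sigma=(\delta\otimes1)\circ(1\otimes\theta)\circ(u^{-1}\cdot\id_X)
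$$
satisfies $\epsilon_X\sigma=\beta^d$. Finally $\epsilon_X(\sigma\epsilon_X-\beta^d)=0$, so $\sigma\epsilon_X=\beta^d$ by Proposition \ref{prop:assembly}.
\end{proof}

\subsection{Orbits}
Proposition \ref{prop:orbit} is in substance the known comparison theorem for ordinary equivariant $K$-theory \cite{HP,Kh}. We verify it for the map $c$ by the usual reductions.

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Write
$$
E(X)=h_{G/H}(X)=|\,U\mapsto K^G(X\times G/H\times U)\,|,\qquad E'(X)=\map(L_X,h_{G/H}).
$$
The functor $E'$ is a cohomology theory evaluated on the $G$-space $X^{an}$. Let $\Phi(X)$ be the fiber of $E(X)[\beta^{-1}]\to E'(X)[\beta^{-1}]$. By Proposition \ref{prop:diag}, $\Phi$ vanishes on smooth projective $G$-varieties.

\emph{Smooth $X$.} By (R2) we need only consider smooth $U$. So on smooth $G$-varieties $E$ inherits localization, d\'evissage and homotopy invariance from equivariant algebraic $K$-theory \cite{Th2}.

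Let $Z$ be a smooth $G$-stable divisor in a smooth $G$-variety $X'$. Let $D$ be the blow-up of $X'\times\A^1$ along $Z\times0$. Its exceptional divisor $P$ is the projective completion of the normal bundle of $Z$. Both $P$ and $X'\times1$ meet the strict transform $Z\times\A^1\subseteq D$ transversally in a copy of $Z$. The restriction maps with supports
$$
E_Z(X')\longleftarrow E_{Z\times\A^1}(D)\longrightarrow E_Z(P)
$$
are equivalences, since d\'evissage identifies them with restriction maps $E(Z\times\A^1)\to E(Z)$. The corresponding maps for $E'$ are equivalences by the equivariant tubular neighborhood theorem. Furthermore, $P-Z$ is a line bundle over $Z$. So if $\Phi$ vanishes on $X'$, $Z$ and $P$, it vanishes on $X'-Z$.

Now write $X=\bar X-(D_1\cup\dots\cup D_r)$, where $\bar X$ is smooth and projective and the $D_i$ are smooth $G$-stable divisors crossing normally. Take $X'=\bar X-(D_1\cup\dots\cup D_{r-1})$ and $Z=D_r\cap X'$. Each of $X'$, $Z$ and $P$ has such a presentation with $r-1$ divisors. Induction on $r$ gives $\Phi(X)=0$.

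\emph{Arbitrary $X$.} We first claim that $E(X)[\beta^{-1}]$ does not change when $K^G$ is replaced by nonconnective $K$-theory. The cofiber of this replacement is a colimit of finite extensions of shifted Eilenberg--Mac Lane presheaves. Each of the latter is a module over $U\mapsto K(U)$ through $U\mapsto HK_0(U)$. By (R3), the realization of $HK_0$ is $H\Z$, in which $\beta=0$. This proves the claim.

By (R3) again, we may then replace nonconnective $K$-theory by homotopy $K$-theory. Equivariant homotopy $K$-theory takes abstract blow-up squares to cartesian squares, and in particular is nil-invariant \cite[Theorem 1.3]{Ho}. The same holds for $E'$, since such a square gives a homotopy pushout on the complex points of every fixed locus. So it holds for $\Phi$. Resolution of singularities and induction on dimension now reduce us to smooth $X$.
\end{proof}

\subsection{Projective targets}
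For a projective $G$-variety $Q$, let $\mathcal Z_Q$ be the ordinary category of smooth projective $G$-varieties $Z$ equipped with an equivariant morphism $Z\to Q$.

\begin{lemma}\label{lem:compactify}
If $X$ is a smooth $G$-variety, the map
$$
\colim_{Z\in\mathcal Z_Q}\Sigma^\infty_+\VV(X,Z)\longrightarrow\Sigma^\infty_+\VV(X,Q)
$$
is an equivalence.
\end{lemma}
\begin{proof}
By (R1) and (R2), it suffices to show that
$$
\colim_Z\Hom_G(S,Z)\to\Hom_G(S,Q)
$$
is a weak equivalence for $S=X\times U$ with $U$ smooth. The fiber over $g:S\to Q$ is the nerve of the category $\mathcal I$ of factorizations $S\to Z\to Q$ of $g$ with $Z\in\mathcal Z_Q$.

Let $\mathcal J\subseteq\mathcal I$ be the full subcategory on which $S\to Z$ is a dense open immersion. It is equivalent to the poset of smooth projective equivariant compactifications of $S$ to which $g$ extends. This poset is nonempty: take the closure of the graph of $g$ in $\bar S\times Q$, for any projective equivariant compactification $\bar S$, and resolve its singularities. It is cofiltered: given two compactifications, resolve the closure of $S$ in their product. So $\mathcal J$ is contractible.

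For an object $S\to Z\to Q$ of $\mathcal I$, the comma category $\mathcal J/Z$ is the analogous poset for the morphism $S\to Z$. It is contractible for the same reason. By Quillen's Theorem A, $\mathcal I$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quot}]
By Proposition \ref{prop:assembly}, $C_Y$ vanishes on orbits, so $\map(L_Z,C_Y)=0$ for all $Z$. If $Z$ is smooth and projective, then $\epsilon_Z$ is an equivalence after inverting $\beta$ by Proposition \ref{prop:diag}. As $\beta$ acts invertibly on $C_Y$, we get $C_Y(Z)=0$.

Let $Q$ be the Quot scheme of quotients of $V_n\otimes\OO_Y$ of length at most $\dim V_n$. It is projective because $Y$ is. Its universal sheaf belongs to $\PP_G(Q,Y)$ and so defines a map $h_Q\to h_Y$. By Lemma \ref{lem:compactify}, the composite
$$
\Sigma^\infty_+\VV(X,Q)\to h_Q(X)\to h_Y(X)\to C_Y(X)
$$
factors through the value at $X$ of a map $\colim_{Z\in\mathcal Z_Q}h_Z\to C_Y$. That map is null, since
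$$
\map\big(\colim_Zh_Z,\,C_Y\big)=\lim_ZC_Y(Z)=0.
$$
Restricting to the open subscheme $\GG_Y(V_n)\subseteq Q$, we find that
$$
\Sigma^\infty_+\VV(X,\GG_Y(V_n))\to h_Y(X)\to C_Y(X)
$$
is null for each $n$. By Theorem \ref{thm:HH}(1) and Lemma \ref{lem:gen}, every element of $\pi_*h_Y(X)$ comes from $\pi_*\Sigma^\infty_+\VV(X,\GG_Y(V_n))$ for some $n$.
\end{proof}

\section{Failure of Bott inversion without projectivity}\label{sec:counter}

In this section $G$ is trivial. Fix $q,\lambda\in\C^*$ with $|q|<1$ and $|\lambda|=1$, where $\lambda$ is not a root of unity. The group
$$
(\C^*\times\C^*)/\langle(q,\lambda)\rangle
$$
is the complement of the zero section in a line bundle of degree zero on the elliptic curve $\C^*/q^\Z$. It is therefore the analytification of a semi-abelian surface $X$. We write the group law of $X$ additively.

\begin{theorem}\label{thm:counter}
The graphs of the endomorphisms $m\cdot\id_X$, for $m\in\Z$, are linearly independent in $\pi_0\sK(X,X)[\beta^{-1}]$. In particular this group has infinite rank, whereas $KU_0(X,X)$ is finitely generated.
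\end{theorem}

The reason is that $X$ has very few finite correspondences. To see this we use the maximum principle argument which classically shows that toroidal groups such as $X^{an}$ have no nonconstant holomorphic functions (see \cite{AK}).

Let $(z,w)$ be the coordinates on $\C^*\times\C^*$, and put $\rho=\log|w|$ and $\omega=dw/w$. Then $\rho:X^{an}\to\R$ is a proper pluriharmonic submersion, $\omega$ is translation invariant, and $2\partial\rho=\omega$. Call the image of $\C^*\times\{w_0\}$ in $X^{an}$ a \emph{leaf}. Since the powers of $\lambda$ are dense in the unit circle, each leaf is dense in a level set of $\rho$.

The leaf through the origin is the connected Lie subgroup with Lie algebra $\ker\omega$, and it is not closed. Hence
\begin{equation}\label{eqn:finite}
\text{an algebraic subgroup of $X$ on which $\omega$ vanishes is finite.}
\end{equation}

For $r\in\R$, let $\eta_r=p_2^*\omega-r\,p_1^*\omega$, a form on $X\times X$. By (\ref{eqn:finite}), an algebraic subgroup on which $\eta_r$ vanishes has finite intersection with $0\times X$. So it has dimension at most two. Applying this to the sum of two such subgroups, we see that there is at most one connected two-dimensional algebraic subgroup on which $\eta_r$ vanishes. We call it $N_r$ when it exists. For $m\in\Z$, the group $N_m$ is the graph of $m\cdot\id_X$.

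A semi-abelian variety has only countably many connected algebraic subgroups, so there are countably many groups $N_r$. If $r\neq s$, then $p_1^*\omega$ and $p_2^*\omega$ both vanish on $N_r\cap N_s$. This intersection is therefore finite, by (\ref{eqn:finite}).

\begin{lemma}\label{lem:coset}
Every irreducible closed surface $W\subseteq X\times X$ which is finite over the first factor is a coset of some $N_r$.
\end{lemma}
\begin{proof}
The finite surjection $W^{an}\to X^{an}$ is open, as $W$ is irreducible and $X$ is smooth. So
$$
\phi(x)=\max\{\rho(y):(x,y)\in W\}
$$
is continuous. Away from a proper algebraic subset, $W$ is locally a finite union of graphs of holomorphic maps $g_j$, and there $\phi=\max_j\rho\circ g_j$ is plurisubharmonic. By continuity, $\phi$ is plurisubharmonic on all of $X^{an}$.

The level sets of $\rho$ are compact, so the restriction of $\phi$ to a leaf is a bounded subharmonic function on $\C^*$. It is therefore constant. By density of the leaves, $\phi=\psi\circ\rho$ for some function $\psi$.

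On some small open ball, $\phi=\rho\circ g$ for a single branch $g$. Then $\psi$ is smooth on the image of the ball, and applying $\partial$ gives $g^*\omega=(\psi'\circ\rho)\,\omega$. The function $\psi'\circ\rho$ is thus both real and holomorphic, so it is a constant $r$. It follows that $\eta_r$ vanishes on an open subset of $W^{an}$, and hence on the whole smooth locus of $W$.

Translate $W$ so that it contains the origin, and let $N$ be the connected algebraic subgroup that it generates. For large $k$, the map $W^{2k}\to N$ given by $(w_i)\mapsto\sum(-1)^iw_i$ is dominant. Since $\eta_r$ is invariant, its pullback along this map vanishes on the smooth locus. By generic smoothness, $\eta_r$ vanishes on $N$. So $\dim N\leq2$ and $W=N=N_r$.
\end{proof}

We let $N_r$ act on $X\times U\times X$ by translation in the two outer factors.

\begin{lemma}\label{lem:split}
Let $U$ be smooth. Every $M\in\PP(X\times U,X)$ has a unique finite decomposition $M=\bigoplus_rM_r$ such that the support of $M_r$ is stable under $N_r$. The functors $M\mapsto M_r$ are exact. They commute with pullback along morphisms $U'\to U$ of smooth varieties, and with tensoring by vector bundles on $U$.
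\end{lemma}
\begin{proof}
We may assume that $U$ is connected. Let $p$ be the projection to $X\times U$. Since $p_*M$ is locally free, all associated points of $M$ lie over the generic point of $X\times U$.

Let $W$ be an irreducible component of the support of $M$. It is finite and surjective over $X\times U$. So each component of each fiber $W_u$ has dimension two, and is a coset of some $N_r$ by Lemma \ref{lem:coset}. Thus $W(\C)$ is covered by the countably many Zariski closed sets $\{w\in W:w+N_r\subseteq W\}$. As $\C$ is uncountable, one of them is all of $W$. The corresponding $r$ is unique, since $N_r+N_s$ has dimension four for $r\neq s$.

Let $Z_r$ be the union of the components which are stable under $N_r$. Each fiber of $Z_r\to U$ is a finite union of cosets of $N_r$. So for $r\neq s$, the intersection $Z_r\cap Z_s$ has finite fibers over $U$. The union $B$ of the images $p(Z_r\cap Z_s)$ is therefore closed of codimension at least two in $X\times U$.

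Over the complement of $B$, the sheaf $M$ is the direct sum of its parts supported on the $Z_r$. The projectors are endomorphisms of the vector bundle $p_*M$, so they extend across $B$. Let $Z$ be the scheme-theoretic support of $M$. The extended projectors are orthogonal idempotents and commute with the action of $p_*\OO_Z$, because this is true on a dense open set. They give the required decomposition.

For $r\neq s$, any map $M_r\to M'_s$ vanishes over the generic point of $X\times U$, so it is zero. This gives uniqueness and functoriality. A functorial direct summand of the identity functor is exact. The two compatibilities follow from uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $m\in\Z$ and $U$ smooth, consider the functor
$$
\PP(X\times U,X)\longrightarrow\mathrm{Vect}(U),\qquad M\mapsto(p_*M_m)|_{0\times U}.
$$
By Lemma \ref{lem:split} it is exact, natural in $U$, and linear over $\mathrm{Vect}(U)$. By (R2) it induces a map of $ku$-modules $\tau_m:\sK(X,X)\to ku$. This map sends the graph of $n\cdot\id_X$ to $1$ if $n=m$, and to $0$ otherwise. After inverting $\beta$, the $\tau_m$ give homomorphisms to $\pi_0KU=\Z$ with the same values, which proves the linear independence. The group $KU_0(X,X)$ is finitely generated because $X^{an}$ is homotopy equivalent to a $3$-torus.
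\end{proof}

\begin{thebibliography}{GHJW}
\bibitem[AK]{AK} Y.~Abe and K.~Kopfermann, \emph{Toroidal groups}, Lecture Notes in Math.\ 1759, Springer, 2001.
\bibitem[AH]{AH} B.~Antieau and J.~Heller, \emph{Some remarks on topological $K$-theory of dg categories}, Proc.\ Amer.\ Math.\ Soc.\ 146 (2018).
\bibitem[Bl]{Bl} A.~Blanc, \emph{Topological $K$-theory of complex noncommutative spaces}, Compos.\ Math.\ 152 (2016).
\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv.\ Math.\ 260 (2014).
\bibitem[DI]{DI} D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and $\A^1$-realizations}, Math.\ Z.\ 246 (2004).
\bibitem[FL]{FL} C.~Florentino and S.~Lawton, \emph{Topology of character varieties of Abelian groups}, Topology Appl.\ 173 (2014).
\bibitem[FW1]{FW1} E.~Friedlander and M.~Walker, \emph{Comparing $K$-theories for complex varieties}, Amer.\ J.\ Math.\ 123 (2001).
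\bibitem[FW2]{FW2} E.~Friedlander and M.~Walker, \emph{Semi-topological $K$-theory}, Handbook of $K$-theory, Springer, 2005.
\bibitem[GHJW]{GHJW} Asvin G, Y.~Huang, R.~Jiang and Y.~Wei, \emph{Matrix points on varieties}, arXiv:2510.13380.
\bibitem[GP]{GP} G.~Garkusha and I.~Panin, \emph{$K$-motives of algebraic varieties}, Homology Homotopy Appl.\ 14 (2012).
\bibitem[HP]{HP} D.~Halpern-Leistner and D.~Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom.\ Topol.\ 24 (2020).
\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem[HH]{HH} J.~Heller and J.~Hornbostel, \emph{Equivariant semi-topological $K$-homology and a theorem of Thomason}, J.\ $K$-Theory 12 (2013). Numbering as in arXiv:1206.0690.
\bibitem[Ho]{Ho} M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc.\ Math.\ 25 (2020).
\bibitem[KN]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math.\ 732, Springer, 1979.
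\bibitem[Kh]{Kh} A.~Khan, \emph{The lattice property for perfect complexes on singular stacks}, arXiv:2308.01617.
\bibitem[Le]{Le} E.~Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign.\ Math.\ 51 (2005).
\bibitem[MS]{MS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent.\ Math.\ 31 (1976).
\bibitem[Ne]{Ne} A.~Neeman, \emph{The topology of quotient varieties}, Ann.\ of Math.\ 122 (1985).
\bibitem[Th1]{Th1} R.~Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 18 (1985).
\bibitem[Th2]{Th2} R.~Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann.\ of Math.\ Stud.\ 113, Princeton University Press, 1987.
\bibitem[W1]{W1} M.~Walker, \emph{Semi-topological $K$-homology and Thomason's theorem}, $K$-Theory 26 (2002).
\bibitem[W2]{W2} M.~Walker, \emph{Thomason's theorem for varieties over algebraically closed fields}, Trans.\ Amer.\ Math.\ Soc.\ 356 (2004).
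\end{thebibliography}

\end{document}
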